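\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{framed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{tr}

\title{Experimental Design for Any $p$-Norm with One Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lau, Wang and Zhou gave a randomized $(1+\eps)$-approximation algorithm for experimental design with the $p$-norm objective, for budgets $k \gtrsim \min\{dp/\eps, d/\eps^2\}$.
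We give a short self-contained proof of their theorem, by local search on a single weighted barrier function.
The resulting algorithm is deterministic, and it rounds any feasible fractional solution.
\end{abstract}

\section{Introduction}

An instance of experimental design consists of vectors $v_1,\ldots,v_n \in \R^d$ and an integer budget $k \geq d$.
The task is to select a set $S$ of at most $k$ indices, without repetitions, for which the matrix $\sum_{i \in S} v_i v_i^\top$ is large.
The classical criteria measure this matrix by its determinant (D-design), by the trace of its inverse (A-design), or by its smallest eigenvalue (E-design).
All three belong to a family that goes back to Kiefer~\cite{Kie74}.

\begin{definition}[$\Phi_p$ Objective]
For a $d \times d$ matrix $A \succ 0$ and $0 < p < \infty$, let
\[
\Phi_p(A) := \Big( \frac1d \tr(A^{-p}) \Big)^{1/p}.
\]
The limiting cases are $\Phi_0(A) = \det(A)^{-1/d}$ and $\Phi_\infty(A) = 1/\lambda_{\min}(A)$.
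For singular $A \succeq 0$, we set $\Phi_p(A) = \infty$.
\end{definition}

Minimizing $\Phi_p$ for $p = 0, 1, \infty$ gives D-, A- and E-design respectively.
Allowing fractional choices leads to the convex program
\begin{equation} \label{eq:convex}
\text{minimize} \quad \Phi_p\bigg( \sum_{i=1}^n x(i)\, v_i v_i^\top \bigg)
\qquad \text{subject to} \quad \sum_{i=1}^n x(i) \leq k, \quad x \in [0,1]^n.
\end{equation}
An optimal solution can be rounded with a loss of a factor $1+\eps$ when $k \gtrsim d/\eps$ for D/A-design~\cite{LZ22}, and when $k \gtrsim d/\eps^2$ for E-design~\cite{AZLSW21}.
Here $\gtrsim$ hides a large absolute constant.
The main theorem of Lau, Wang and Zhou~\cite{LWZ23} connects these bounds: for every integer $p \geq 1$, a budget of $k \gtrsim \min\{dp/\eps, d/\eps^2\}$ suffices.

Their proof follows a random exchange process through two phases.
It controls the size of the solution, its minimum eigenvalue, and its objective value by separate concentration arguments, partly imported from~\cite{LZ20,LZ22}.
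We show that it is enough to follow one quantity, which increases at every step.

\subsection{Main Result}

We prove the following form of~\cite[Theorem 1.2]{LWZ23}.

\begin{theorem} \label{t:main}
Let $p$ be a positive integer or $\infty$, let $\eps \in (0,1)$, and let $\gamma = \max\{\eps, 1/p\}$.
Suppose $k \geq 360\, d/(\gamma\eps)$.
There is a deterministic polynomial time algorithm that, given any feasible solution $x$ to~\eqref{eq:convex}, returns a set $S \subseteq [n]$ with
\[
\Phi_p\bigg( \sum_{i \in S} v_i v_i^\top \bigg) \leq (1+\eps) \cdot \Phi_p\bigg( \sum_{i=1}^n x(i)\, v_i v_i^\top \bigg)
\qquad \text{and} \qquad |S| \leq k.
\]
\end{theorem}

The original statement allows a failure probability and requires $x$ to be optimal, so it is implied by Theorem~\ref{t:main}.
The approximation guarantee also extends to all real $p \geq 0$, including D-design (Remark~\ref{r:real}).

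Beyond elementary linear algebra, the proof uses only the classical Lieb--Thirring trace inequality, which is also used in~\cite{LWZ23}.
No earlier rounding theorem is assumed, even in the $d/\eps^2$ regime.
Section~\ref{s:framework} describes the algorithm and reduces Theorem~\ref{t:main} to two statements about its potential function.
Section~\ref{s:analysis} proves these statements.

\subsection{Related Work}

Other approaches to the classical criteria include sampling from determinant-weighted distributions~\cite{SX18,NST19} and local search on the objective itself~\cite{MSTX19,LZ22}.
Lau, Wang and Zhou~\cite{LWZ25} later found a simple deterministic treatment of D/A/E-design using interlacing polynomials.
It requires repetitions to be allowed, and it does not address general $p$.
A short recent rounding lemma of Yalamanchili and Bhaskara~\cite{YB26}, for the minimum eigenvalue, also outputs a multiset.
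We are not aware of a proof of the theorem for general $p$ other than the one in~\cite{LWZ23}.

\section{The Framework} \label{s:framework}

We recall the local search approach in Section~\ref{ss:previous} and give the algorithm in Section~\ref{ss:algorithm}.
Section~\ref{ss:plan} derives Theorem~\ref{t:main}, and Section~\ref{ss:ideas} explains where the simplification comes from.

\subsection{Local Search Approach} \label{ss:previous}

Fedorov's exchange method~\cite{Fed72} keeps a set of $k$ vectors and repeatedly replaces one of them.
Allen-Zhu, Li, Singh and Wang~\cite{AZLSW21} used such exchanges to round a fractional solution, after normalizing its matrix to the identity.
Their exchanges are guided by the $\ell_{1/2}$ regret minimization framework of~\cite{AZLO15}, which is closely related to the barrier function $\tr((Z - \ell I)^{-1})$ of Batson, Spielman and Srivastava~\cite{BSS12}.
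Lau and Zhou~\cite{LZ22} applied Fedorov's method directly to the corresponding smoothed minimum eigenvalue.

We follow this outline, with a weight matrix inserted in the barrier.
Weighted barriers have appeared before, for example in Spielman and Srivastava's proof of restricted invertibility~\cite{SS12}.
Our Lemmas~\ref{l:one-step} and~\ref{l:progress} are weighted counterparts of Lemmas~2.5 and~2.8 in the arXiv version of~\cite{AZLSW21}.
The averaging weights in Lemma~\ref{l:progress}, and the comparison with a scaled-down fractional solution, come from~\cite{LZ20,LZ22}.

\subsection{The Algorithm} \label{ss:algorithm}

We write $\inner{A}{B} = \tr(AB)$ for symmetric matrices $A$ and $B$.

\begin{definition}[Potential Function]
Fix $\delta \in (0, \frac12]$ and a matrix $K \succ 0$ with $\tr(K) = 1$.
For a symmetric matrix $Z$ and a real number $\ell < \lambda_{\min}(Z)$, let
\[
\psi(Z,\ell) := \ell + 2\delta - \delta^2 \inner{K}{(Z - \ell I)^{-1}}
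\qquad \text{and} \qquad
\Psi(Z) := \max_{\ell < \lambda_{\min}(Z)} \psi(Z,\ell).
\]
\end{definition}

The function $\ell \mapsto \psi(Z,\ell)$ is strictly concave and tends to $-\infty$ at both ends of its domain, so it has a unique maximizer.
For $Z \succeq 0$, we have $\Psi(Z) \geq \psi(Z,-\delta) \geq 0$.
The constant $2\delta$ is included so that $\Psi(I) = 1$.

Let $X = \sum_{i=1}^n x(i)\, v_i v_i^\top$.
Theorem~\ref{t:main} is trivial if $X$ is singular, and $S = [n]$ works if $n \leq k$.
We therefore assume that $X \succ 0$ and $n > k$.

\begin{framed}
\noindent {\bf Weighted Exchange Algorithm}

\smallskip
\noindent Input: vectors $v_1, \ldots, v_n$, parameters $k, p, \eps$, and a feasible solution $x$ to~\eqref{eq:convex}.

\begin{enumerate}
\item Let $u_i = X^{-1/2} v_i$, so that $\sum_{i=1}^n x(i)\, u_i u_i^\top = I$. Write $Z_S = \sum_{i \in S} u_i u_i^\top$.

\item Let $C = X^{-p}/\tr(X^{-p})$ if $p < 1/\eps$, and $C = I/d$ otherwise. Define $\Psi$ using
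\[
\delta = \frac{\gamma}{6}, \qquad \eta = \frac{4d}{\delta^2 k}, \qquad K = (1-\eta)\, C + \frac{\eta}{d}\, I.
\]

\item Start with any set $S$ of size $k$.
While $\Psi(Z_S) < 1 - \frac{7d}{\delta k}$, replace $S$ by the set $S - i + j$ of largest potential, over all $i \in S$ and $j \notin S$.

\item Return $S$.
\end{enumerate}
\end{framed}

Evaluating $\Psi$ is a concave maximization in one variable.
Appendix~\ref{a:precision} shows that bisection to inverse polynomial accuracy is sufficient.

\subsubsection{Main Technical Theorem}

The local search succeeds for every weight matrix whose eigenvalues are not too small.

\begin{theorem} \label{t:technical}
Let $k < n$, and let $x \in [0,1]^n$ satisfy $\sum_{i=1}^n x(i) \leq k$ and $\sum_{i=1}^n x(i)\, u_i u_i^\top = I$.
If $K \succeq \frac{4}{\delta^2 k} I$, then Step~3 stops after at most $\lceil k \ln k \rceil$ exchanges, at a set $S$ with $|S| = k$ and
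\[
\Psi(Z_S) \geq 1 - \frac{7d}{\delta k}.
\]
\end{theorem}

\subsection{The Proof Plan} \label{ss:plan}

\subsubsection{Approximation Guarantee}

A large potential has two consequences, one for each regime of Theorem~\ref{t:main}.

\begin{proposition} \label{p:guarantee}
Let $Z$ be a symmetric matrix and let $p \geq 1$ be real.
\begin{enumerate}
\item[(a)] $Z \succeq (\Psi(Z) - 2\delta)\, I$.
\item[(b)] If $\Psi(Z) \geq (p+1)\delta$, then $Z \succ 0$ and $\inner{K}{Z^{-p}} \leq \Psi(Z)^{-p}$.
\end{enumerate}
\end{proposition}

\subsubsection{Proof of Theorem~\ref{t:main}}

\begin{proof}
From $\delta = \gamma/6$ and $k \geq 360\, d/(\gamma\eps)$, we get
\[
\eta \leq \frac{2\eps}{5\gamma} \leq \frac25
\qquad \text{and} \qquad
\frac{7d}{\delta k} \leq \frac{\eps}{6}.
\]
Thus $\tr(K) = 1$ and $K \succeq \frac{\eta}{d} I = \frac{4}{\delta^2 k} I$.
By Theorem~\ref{t:technical}, the algorithm returns a set $S$ of size $k$ for which $Z := Z_S$ satisfies $\Psi(Z) \geq 1 - \eps/6$.
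Let $Y := \sum_{i \in S} v_i v_i^\top = X^{1/2} Z X^{1/2}$.

Suppose first that $p \geq 1/\eps$, so $\delta = \eps/6$.
Proposition~\ref{p:guarantee}(a) gives $Y \succeq (1-\eps/2) X$.
Each eigenvalue of $Y$ is then at least $1 - \eps/2$ times the corresponding eigenvalue of $X$.
Hence $\Phi_p(Y) \leq (1-\eps/2)^{-1} \Phi_p(X) \leq (1+\eps) \Phi_p(X)$.

Suppose next that $p < 1/\eps$, so $\delta = 1/(6p)$ and $(p+1)\delta \leq \frac13 \leq \Psi(Z)$.
The bounds on $\eta$ give $(1-\eta)^{-1} \leq 1 + \frac53 \eta \leq 1 + \frac23 \eps p \leq (1 + \frac23 \eps)^p$.
Since $(1-\eta) C \preceq K$, Proposition~\ref{p:guarantee}(b) yields
\begin{equation} \label{eq:moment}
\inner{C}{Z^{-p}} \leq \frac{\Psi(Z)^{-p}}{1-\eta} \leq \bigg( \frac{1 + 2\eps/3}{1 - \eps/6} \bigg)^p \leq (1+\eps)^p.
\end{equation}
The Lieb--Thirring inequality (Lemma~\ref{l:LT}) now finishes the proof:
\[
\tr(Y^{-p}) = \tr\big( (X^{-1/2} Z^{-1} X^{-1/2})^p \big)
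\leq \tr(X^{-p} Z^{-p}) = \tr(X^{-p}) \inner{C}{Z^{-p}}
\leq (1+\eps)^p \tr(X^{-p}). \qedhere
\]
\end{proof}

\begin{remark} \label{r:real}
The argument applies unchanged to real $p \geq 1$; integrality serves only to keep the arithmetic rational.
For $0 \leq p < 1$, run the algorithm with $\gamma = 1$ and $k \geq 360\, d/\eps$.
The derivation of~\eqref{eq:moment} with exponent $1$ gives $\inner{C}{Z^{-1}} \leq 1+\eps$.
For $p > 0$, apply the concavity of $t^p$ twice in an eigenbasis of $X$ to get
\[
\tr(Y^{-p}) \leq \sum_{i=1}^d \big( (Y^{-1})_{ii} \big)^p
= \tr(X^{-p}) \sum_{i=1}^d C_{ii} \big( (Z^{-1})_{ii} \big)^p
\leq (1+\eps)^p \tr(X^{-p}).
\]
For $p = 0$, use $\Phi_0(Y)/\Phi_0(X) = \det(Z^{-1})^{1/d} \leq \frac1d \tr(Z^{-1}) \leq 1+\eps$.
\end{remark}

\subsection{New Ideas} \label{ss:ideas}

The first idea is to apply the Lieb--Thirring inequality only once, to compare the final solution with the fractional one.
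This replaces the objective by $\inner{C}{Z^{-p}}$ for a fixed matrix $C$, and a scalar inequality bounds this quantity in terms of a barrier.
The local search then involves no $p$-th powers.
In~\cite{LWZ23}, the inequality is applied at every exchange, and the resulting higher order terms are estimated using the optimality conditions of~\eqref{eq:convex}.\footnote{Those estimates, in the arXiv version of~\cite{LWZ23}, pass from $Y \succeq cX$ to $v^\top Y^{-p-1} v \leq c^{-p-1} v^\top X^{-p-1} v$.
This implication fails for general noncommuting matrices, as $t^{p+1}$ is not operator monotone.
The present proof has no such step.}

The second idea lets the same barrier control the error terms.
The error in the exchange argument is governed by the unweighted trace $\tr((Z - \ell I)^{-1})$, so $K$ must give some weight to every direction.
However, we can only afford a share $\eta = O(\eps p)$ for the identity.
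Bounding the trace directly from such a small share leads to a loss of order $\sqrt{d/k}$, as for E-design.
Lemma~\ref{l:key} shows that $\Psi$ contains a nonnegative quadratic term, which pays for the trace whenever the trace is large.
Consequently the search makes progress from any starting set.
It needs no preliminary phase, no maintained eigenvalue bound, and no concentration inequality.

\section{The Analysis of the Potential Function} \label{s:analysis}

This section proves Theorem~\ref{t:technical} and Proposition~\ref{p:guarantee}.
Given $Z$, let $\ell$ be the maximizer in the definition of $\Psi(Z)$, and put
\[
W := \delta (Z - \ell I)^{-1} \succ 0 \qquad \text{and} \qquad G := WKW \succ 0.
\]
The derivative $\partial_\ell \psi = 1 - \inner{K}{W^2}$ vanishes at the maximizer. Together with the definitions, this gives
\begin{equation} \label{eq:basic}
\tr(G) = \inner{K}{W^2} = 1, \qquad
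Z = \ell I + \delta W^{-1}, \qquad
\Psi(Z) = \ell + 2\delta - \delta \inner{K}{W}.
\end{equation}
In Sections~\ref{ss:one-step} to~\ref{ss:termination}, we assume the hypotheses of Theorem~\ref{t:technical} and take $Z = Z_S$ for a set $S$ of size $k$.
For $i \in [n]$, define the nonnegative numbers
\[
g_i := u_i^\top G u_i \qquad \text{and} \qquad
\tau_i := 2\, u_i^\top (Z - \ell I)^{-1} u_i = \frac{2}{\delta}\, u_i^\top W u_i.
\]

\subsection{Change of Potential in One Step} \label{ss:one-step}

\begin{lemma} \label{l:one-step}
If $i \in S$ has $\tau_i < 1$ and $j \notin S$, then
\[
\Psi(Z_{S-i+j}) \geq \Psi(Z) + \frac{g_j}{1+\tau_j} - \frac{g_i}{1-\tau_i}.
\]
\end{lemma}

\begin{proof}
The matrix $Z_{S-i+j}$ is the midpoint of $Z^+ := Z + 2 u_j u_j^\top$ and $Z^- := Z - 2 u_i u_i^\top$.
Clearly $Z^+ \succ \ell I$, and $Z^- \succ \ell I$ because $\tau_i < 1$.
The Sherman--Morrison formula (Lemma~\ref{l:SM}) gives
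\[
\psi(Z^+,\ell) = \Psi(Z) + \frac{2 g_j}{1+\tau_j}
\qquad \text{and} \qquad
\psi(Z^-,\ell) = \Psi(Z) - \frac{2 g_i}{1-\tau_i}.
\]
By convexity of the matrix inverse, $\psi(\cdot,\ell)$ is concave.
So the average of these two values is at most $\psi(Z_{S-i+j},\ell) \leq \Psi(Z_{S-i+j})$.
\end{proof}

\subsection{Progress of the Best Exchange}

The total effect of the denominators in Lemma~\ref{l:one-step} is measured by
\[
T := \sum_{i=1}^n x(i)\, \tau_i + \sum_{i \in S} \tau_i = \frac{2}{\delta} \inner{W}{I + Z}.
\]
The next lemma is the only place where the hypothesis $K \succeq \frac{4}{\delta^2 k} I$ is used.

\begin{lemma} \label{l:key}
If $\Psi(Z) \leq 1$, then
\[
\inner{G}{Z} + \frac{T}{k} \leq \Psi(Z) + \frac{6d}{\delta k}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, we have $\inner{G}{Z} = \ell + \delta \inner{K}{W}$ and $\inner{K}{(W-I)^2} = 2 - 2\inner{K}{W}$. Therefore
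\begin{equation} \label{eq:surplus}
\Psi(Z) = \inner{G}{Z} + \delta \inner{K}{(W-I)^2}.
\end{equation}
In particular, $\ell \leq \inner{G}{Z} \leq \Psi(Z) \leq 1$.
Every real $w$ satisfies $w \leq \frac54 + (w-1)^2$, since the difference is $(w - \frac32)^2$.
Applying this to the eigenvalues of $W$, we get
\[
T = 2d + \frac{2(1+\ell)}{\delta} \tr(W)
\leq 2d + \frac{5d}{\delta} + \frac{4}{\delta} \tr\big( (W-I)^2 \big)
\leq \frac{6d}{\delta} + \delta k \inner{K}{(W-I)^2},
\]
where the last step uses $\delta \leq \frac12$ and $K \succeq \frac{4}{\delta^2 k} I$.
Divide by $k$ and substitute~\eqref{eq:surplus}.
\end{proof}

We now average over exchanges, using the fractional solution to choose the weights.

\begin{lemma} \label{l:progress}
If $\Delta := 1 - \frac{6d}{\delta k} - \Psi(Z)$ is positive, then some exchange increases $\Psi$ by at least $\Delta/k$.
\end{lemma}

\begin{proof}
Let $\theta := 1 - T/k$.
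Lemma~\ref{l:key} says that $\theta - \inner{G}{Z} \geq \Delta$.
Since $\inner{G}{Z} \geq 0$, we have $0 < \theta \leq 1$, and so $y := \theta x$ lies in $[0,1]^n$.
Also $\sum_{i \in S} \tau_i \leq T < k$, so some $i \in S$ has $\tau_i < 1$. Let
\[
a := \max_{j \notin S} \frac{g_j}{1+\tau_j} \geq 0
\qquad \text{and} \qquad
b := \min_{i \in S:\ \tau_i < 1} \frac{g_i}{1-\tau_i} \geq 0.
\]
By Lemma~\ref{l:one-step}, it suffices to show that $a - b \geq \Delta/k$.

The inequality $g_i \geq b(1-\tau_i)$ holds for all $i \in S$, as its right side is nonpositive when $\tau_i \geq 1$.
Moreover, $\sum_{i=1}^n y(i)\, g_i = \theta \tr(G) = \theta$ and $\sum_{i \in S} g_i = \inner{G}{Z}$. Thus
\[
\Delta \leq \theta - \inner{G}{Z}
= \sum_{j \notin S} y(j)\, g_j - \sum_{i \in S} (1-y(i))\, g_i
\leq aP - bQ,
\]
where
\[
P := \sum_{j \notin S} y(j)(1+\tau_j) \geq 0
\qquad \text{and} \qquad
Q := \sum_{i \in S} (1-y(i))(1-\tau_i) \leq k.
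\]
The choice of $\theta$ ensures that
\[
Q - P = k - \sum_{i=1}^n y(i) - \sum_{j \notin S} y(j)\, \tau_j - \sum_{i \in S} (1-y(i))\, \tau_i
\geq k - \theta k - T = 0.
\]
Hence $0 < \Delta \leq (a-b)Q$ with $0 \leq Q \leq k$, which gives $a - b \geq \Delta/k$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:technical}} \label{ss:termination}

\begin{proof}
Initially $\Delta \leq 1$, because $\Psi(Z_S) \geq 0$.
Step~3 continues only while $\Delta > \frac{d}{\delta k}$, and by Lemma~\ref{l:progress} each exchange reduces $\Delta$ to at most $(1-\frac1k)\Delta$.
For $t = \lceil k \ln k \rceil$ we have $(1-\frac1k)^t \leq \frac1k \leq \frac{d}{\delta k}$, so there are at most $t$ exchanges.
Exchanges preserve $|S| = k$, and the bound on $\Psi(Z_S)$ is the stopping condition.
\end{proof}

\subsection{Proof of Proposition~\ref{p:guarantee}}

\begin{proof}
By~\eqref{eq:basic}, we have $Z \succ \ell I$ and $\ell \geq \Psi(Z) - 2\delta$. This proves (a).

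For (b), the hypothesis gives $\ell \geq (p-1)\delta \geq 0$, so $Z \succ 0$.
Let $m := \ell + \delta$ and $s := \delta/m$, so that $0 < ps \leq 1$.
In this notation, \eqref{eq:basic} reads
\[
\frac{Z}{m} = I + s\,(W^{-1} - I)
\qquad \text{and} \qquad
\frac{\Psi(Z)}{m} = 1 + s\,\big(1 - \inner{K}{W}\big).
\]
For every $w > 0$, Bernoulli's inequality and then the convexity of $1/t$ give
\[
\big( 1 + s(w^{-1} - 1) \big)^{-p}
\leq \big( (1 - ps) + ps \cdot w^{-1} \big)^{-1}
\leq (1 - ps) + ps \cdot w.
\]
Applied to the eigenvalues of $W$, this shows that $m^p Z^{-p} \preceq (1-ps) I + ps\, W$.
Taking the inner product with $K$,
\[
m^p \inner{K}{Z^{-p}} \leq 1 - ps\,\big(1 - \inner{K}{W}\big)
= 1 - p\Big( \frac{\Psi(Z)}{m} - 1 \Big)
\leq \Big( \frac{\Psi(Z)}{m} \Big)^{-p}.
\]
The last step holds because the convex function $t^{-p}$ lies above its tangent at $t = 1$.
Dividing by $m^p$ proves (b).
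\end{proof}

\appendix

\section{Background}

We record the standard matrix facts used above.

\begin{lemma}[Sherman--Morrison Formula] \label{l:SM}
Let $A \succ 0$, $u \in \R^d$ and $c \in \R$ satisfy $1 + c\, u^\top A^{-1} u > 0$. Then $A + c\, u u^\top \succ 0$ and
\[
(A + c\, u u^\top)^{-1} = A^{-1} - \frac{c\, A^{-1} u u^\top A^{-1}}{1 + c\, u^\top A^{-1} u}.
\]
\end{lemma}

\begin{lemma}[Lieb--Thirring Inequality~\cite{LT76,Ara90}] \label{l:LT}
If $A, B \succeq 0$ and $p \geq 1$ is real, then $\tr((BAB)^p) \leq \tr(B^p A^p B^p)$.
\end{lemma}

We also used that $A \mapsto \inner{K}{A^{-1}}$ is convex on positive definite matrices when $K \succeq 0$.
This holds because $K$ is a sum of matrices $w w^\top$, and $w^\top A^{-1} w = \max_z (2 w^\top z - z^\top A z)$ is a maximum of affine functions of $A$.

\section{Evaluating the Potential} \label{a:precision}

For $Z \succeq 0$, the maximizer $\ell^*$ of $\psi(Z,\cdot)$ lies in $[-\delta, \tr(Z)]$, since $\partial_\ell \psi(Z,-\delta) \geq 0$.
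A number $\ell$ is at most $\ell^*$ exactly when $Z \succ \ell I$ and $\partial_\ell \psi(Z,\ell) \geq 0$.
Bisection therefore finds $\ell \in [\ell^* - \rho, \ell^*]$ in polynomial time, where $\rho := 1/(2k^2)$.
As $\partial_\ell \psi \leq 1$, the estimate $\psi(Z,\ell)$ lies in $[\Psi(Z) - \rho, \Psi(Z)]$.

Run Step~3 with these estimates in place of $\Psi$.
They are underestimates, so the guarantee at termination is unchanged.
Before termination, we have $\Delta > \frac{d}{\delta k} - \rho \geq \frac2k - \rho$.
By Lemma~\ref{l:progress}, the selected exchange raises the estimate by at least $\Delta/k - \rho \geq 1/k^2$.
Hence there are $O(k^2)$ exchanges.

Finally, no square roots need to be computed.
Let $Y = \sum_{i \in S} v_i v_i^\top$.
Then $\tr(Z_S) = \tr(X^{-1} Y)$, and $Z_S \succ \ell I$ is equivalent to $Y \succ \ell X$.
Since $K$ commutes with $X$,
\[
\psi(Z_S,\ell) = \ell + 2\delta - \delta^2 \tr\big( K X (Y - \ell X)^{-1} \big).
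\]
The power $X^{-p}$ is needed only when $p < 1/\eps \leq k$.
For rational input, the algorithm of Theorem~\ref{t:main} thus runs in exact rational arithmetic on numbers of polynomial length.

\end{document}
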